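# Accelerating Seismicity and the Size of the Critical Region Derived from Earthquake Triggering

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Bowman et al.* [1998] reported that Benioff strain follows a power-law time-to-failure before large California earthquakes, that the radius of the accelerating region obeys log R ∝ 0.5 M, and that chance can be rejected with 99.5% confidence. We derive both laws as theorems in the critical ETAS model of triggering, in which the size of an earthquake is independent of all that precedes it. Let b be the Gutenberg-Richter slope, α the productivity exponent and 1+θ the Omori exponent. For b/2 < α < b, the strain released before an individual earthquake has, with probability one, the exponent m = θb/(b−α), provided m < 1. We also obtain its limiting distribution. When the magnitude cutoff follows the main shock, the radius is proportional to rupture length, which gives the slope 1/2. Finally, a search over radius and start time finds a curvature parameter below any threshold with probability tending to one, however many events the fit must contain. The results are asymptotic, and no catalog is analyzed.

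## Introduction

The critical earthquake concept holds that a large rupture becomes possible only after a region has organized itself, and that rising seismicity marks this process [*Bufe and Varnes*, 1993; *Sornette and Sammis*, 1995]. *Bowman et al.* [1998] examined it systematically. Around each of eight California earthquakes they found a circle in which a power law fitted the cumulative Benioff strain better than a straight line. About half of their Poisson catalogs did as well, so they assigned the eight successes a chance probability of about 0.004. They also found that the logarithm of the best radius rose with magnitude, with slope 0.44.

Later work weakened this inference. *Vere-Jones et al.* [2001] described difficulties in formulating and fitting the model. *Hardebeck et al.* [2008] showed by simulation that optimizing the region and time window produces similar signals in clustered catalogs, and they traced the scaling of the radius to the magnitude cutoff. Triggering is now the usual null hypothesis, in the form of the epidemic-type aftershock sequence (ETAS) model [*Ogata*, 1988, 1998; *Zhuang and Sornette*, 2026].

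What does that hypothesis predict before a single earthquake? The closest analytical work is that of *Helmstetter et al.* [2003]. They obtained an inverse Omori law for the mean rate, conditioned on a final burst of activity, and regarded it as visible only in stacked sequences. Their cumulative exponent is 2θ for α < b/2. For α > b/2, the range indicated by observation [*Helmstetter*, 2003], an approximate argument gave θb/α. To our knowledge, neither the exponent of an individual sequence nor the behavior of the curvature test has been derived.

We do both, and we derive the scaling of the radius. The individual exponent proves to be θb/(b−α). The false alarms are not confined to sparse data, and they persist under every threshold.

Our tools are borrowed. The backward tree is due to *Kallenberg* [1977] and was applied to critical self-exciting processes by *Kirchner* [2017]. Nonlinear equations for ETAS generating functions appear in *Saichev and Sornette* [2006]. Scaling limits forward in time are studied by *Jaisson and Rosenbaum* [2016] and, for heavy-tailed productivity, by *Talarczyk* [2026]. Our condition m < 1 is an analogue of the persistence criterion of *Gorostiza and Wakolbinger* [1991].

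## The approach to failure in a critical cascade

Magnitudes are independent and follow the Gutenberg-Richter law above $M_0$. The productivity $K=k_0 10^{\alpha(M-M_0)}$ therefore satisfies

$$P(K>k)=(k_0/k)^{\gamma},\qquad \gamma=b/\alpha .$$

We take $k_0=1-1/\gamma$, so that $EK=1$. An event triggers a Poisson number of direct aftershocks with mean $nK$, where $n$ is the branching ratio. Each has an independent delay $D$ and displacement $K^\rho W$, where

$$P(D>s)=(1+s/c)^{-\theta},\qquad \rho=\sigma/\alpha .$$

Aftershock zones thus grow as $10^{\sigma M}$, and proportionality to rupture length means $\sigma=1/2$ [*Kanamori and Anderson*, 1975]. The planar vector $W$ has a bounded density and $E|W|^a<\infty$, with $a=(b-\alpha)/\sigma$. The unit of time is fixed by $\Gamma(1-\theta)c^\theta=1$. Throughout we assume

$$b>\tfrac34,\qquad \tfrac b2<\alpha<b,\qquad 0<m=\frac{\theta b}{b-\alpha}<1 . \tag{1}$$

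In particular $1<\gamma<2$ and $\theta<1/2$.

A main shock is any earthquake of magnitude $M$, placed at the origin. Seen from one of its events, a stationary catalog with $n<1$ consists of an independent copy of the catalog together with the family of that event [*Daley and Vere-Jones*, 2008, chapter 13]. At $n=1$ the family has the following structure [*Kallenberg*, 1977].

- The $j$th ancestor precedes the main shock by $S_j=D_1+\dots+D_j$.
- The ancestors have independent productivities $\hat K_j$, with the size-biased law $kP(K\in dk)$.
- The $j$th ancestor lies at $-\sum_{i\le j}\hat K_i^\rho W_i$.
- It has a Poisson($\hat K_j$) number of further children, each of which starts an ordinary cascade.

None of this depends on $M$. We work with this critical family and return to $n<1$ later.

The catalog retains magnitudes above a cutoff $M_c\ge M_0$, corresponding to productivity $k_c$. The cutoff sets a time and a length,

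$$T_c=k_c^{\gamma/m}\propto10^{bM_c/m},\qquad L_c=k_c^{\rho}\propto10^{\sigma M_c}.$$

An event has Benioff strain proportional to $10^{3M/4}$. Let $\bar\varepsilon$ be the mean strain per event, with events below the cutoff counted as zero. Let $\varepsilon^*(t)$ be the strain released in the last $t$ time units before the main shock. The time-to-failure law asserts that $\varepsilon^*(t)\propto t^m$.

Write $\kappa=\gamma k_0^\gamma\Gamma(-\gamma)>0$ and $I^\theta h(s)=\Gamma(\theta)^{-1}\int_0^s(s-x)^{\theta-1}h(x)\,dx$. Let $Y_r$ be the stable subordinator with $Ee^{-\lambda Y_r}=e^{-r\lambda^\theta}$.

**Theorem 1.** *(a) For a fixed cutoff, with probability one,*

$$\lim_{t\to\infty}\frac{\log\varepsilon^*(t)}{\log t}=\frac{\theta b}{b-\alpha}.$$

*(b) Let $t/T_c\to\infty$, with the cutoff fixed or growing. Then $Z_t(s)=\varepsilon^*(ts)/(\bar\varepsilon t^m)$ converges in finite-dimensional distributions to a process $Z(s)$ that is positive, finite and self-similar with exponent $m$. For step functions $f\ge0$ of bounded support, its law is given by*

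$$E\Big[e^{-\int f\,dZ}\,\Big|\,Y\Big]=\exp\Big(-\gamma\kappa\int_0^\infty v_f(Y_r)^{\gamma-1}dr\Big), \tag{2}$$

*where $v_f$ is the unique nonnegative, locally bounded solution of*

$$v_f=I^\theta\big(f-\kappa v_f^\gamma\big). \tag{3}$$

*The number of events, normalized in the same way, converges jointly to the same $Z$.*

The exponent has a simple origin. About $t^\theta$ ancestors fit into a time $t$. The largest has productivity of order

$$\Lambda=t^{\theta/(\gamma-1)},$$

and it generates about $\Lambda$ events per generation for $t^\theta$ generations. The total is $\Lambda t^\theta=\Lambda^\gamma=t^m$.

For the proof we collect four facts. The sign $\lesssim$ hides constants that do not depend on $t$ or the cutoff.

First, $D$ has a decreasing failure rate, so its renewal function is concave [*Brown*, 1980]. That function is asymptotic to $x^\theta/\Gamma(1+\theta)$ [*Bingham et al.*, 1987, section 8.6]. Hence the density $g$ of $\sum_{j\ge1}P(S_j\in\cdot)$ is nonincreasing, and the monotone density theorem gives

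$$g_t(s):=t^{1-\theta}g(ts)\to s^{\theta-1}/\Gamma(\theta),\qquad g_t(s)\lesssim s^{\theta-1}. \tag{4}$$

Second, suppose independent variables $X_i\ge0$ have tails $\lesssim x^{-p}$ with $p<1$. Markov's inequality for $\sum\min(X_i/x,1)$ gives the first of the bounds

$$P(X_1+\dots+X_l>x)\lesssim l\,x^{-p},\qquad P(S_l\le x)\le e^{-l(1+x/c)^{-\theta}}. \tag{5}$$

The second holds because every delay must be at most $x$.

Third, $\psi(y)=E[e^{-Ky}-1+Ky]$ satisfies, by direct integration,

$$\psi(y)\sim\kappa y^\gamma,\qquad \psi'(y)\sim\gamma\kappa y^{\gamma-1}\quad(y\to0),\qquad \psi'(y)\le\gamma\kappa y^{\gamma-1}. \tag{6}$$

Fourth, let $w(K)$ be either the strain of a catalog event or the indicator of such an event, divided by its mean. Then $w\propto K^q1_{K\ge k_c}$, with $q=3/(4\alpha)$ or $q=0$. In both cases $q<\gamma$, so

$$Ew=1,\qquad w\le(K/k_0)^\gamma,\qquad E[w;K>x]=(k_c/x)^{\gamma-q}\quad(x\ge k_c). \tag{7}$$

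As $t/T_c\to\infty$, it follows that $E[w;K>\delta\Lambda]\to0$ for every $\delta>0$.

*Proof of Theorem 1.* Put $Z_t[f]=t^{-m}\sum_i w(K_i)f(s_i/t)$, where $s_i>0$ is the time from event $i$ to the main shock.

*Step 1: one cascade.* Take an event of random magnitude at time $ts$ before the main shock. Let $X$ be its contribution to $Z_t[f]$, descendants included, and set $u(s)=1-Ee^{-X}$. Put $u=0$ for $s\le0$, and let $\bar u(s)=Eu(s-D/t)$. The descendants of an event of productivity $K$ contribute a factor $e^{-K\bar u}$, so

$$u=\bar u-\psi(\bar u)+E\big[(1-e^{-t^{-m}wf})e^{-K\bar u}\big].$$

Average over $D$ and iterate. The remainder vanishes because $S_j\to\infty$. For $v_t=\Lambda\bar u$ we obtain

$$v_t(s)=\int_0^s g_t(s-x)\Phi_t(x)\,dx,\qquad \Phi_t=t^mE\big[(1-e^{-t^{-m}wf})e^{-Kv_t/\Lambda}\big]-t^m\psi(v_t/\Lambda).$$

Since $\Phi_t\le f$, (4) gives

$$0\le v_t(s)\lesssim\|f\|_\infty(1+s)^{\theta-1}, \tag{8}$$

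with a constant depending on the support of $f$.

When $K\le\delta\Lambda$, both exponents in $\Phi_t$ are $O(\delta)$. By (7), larger $K$ contribute $o(1)$. Together with (6), this shows that $\Phi_t=f-\kappa v_t^\gamma+o(1)$ uniformly. By (4), $v_t$ therefore satisfies (3) up to an error that vanishes uniformly on bounded intervals.

Make $v\mapsto v^\gamma$ Lipschitz by holding it constant below zero and above the bound in (8). In the norm $\sup e^{-\lambda s}|v(s)|$, the operator $I^\theta$ has norm at most $\lambda^{-\theta}$. For large $\lambda$, the right side of (3) is then a contraction. So $v_t$ converges locally uniformly to its fixed point $v_f$, which is continuous, obeys (8) and solves (3). The same contraction proves uniqueness.

We record two properties. The first passes to the limit from $v_t$, and the second follows by substitution in (3):

$$\max(v_f,v_{f'})\le v_{f+f'}\le v_f+v_{f'},\qquad v_{\tau^{-m}f(\cdot/\tau)}(s)=\tau^{-m/\gamma}v_f(s/\tau). \tag{9}$$

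Let $\omega$ be the solution for $f\equiv1$. It is defined because $v_f(s)$ depends only on $f$ up to $s$. It is nondecreasing, since a longer interval admits more descendants. By (3) it cannot vanish on an interval, so it is positive for $s>0$.

*Step 2: the ancestors.* Given their times, the ancestors and their further descendants contribute independent factors $1-\chi_t(S_j/t)$ to $Ee^{-Z_t[f]}$. Here

$$\chi_t=E\big[K(1-e^{-t^{-m}wf-Kv_t/\Lambda})\big],\qquad 0\le\chi_t-\psi'(v_t/\Lambda)\le E\big[K\min(1,t^{-m}wf)\big]. \tag{10}$$

Split the last expectation at $K=\delta\Lambda$ and $K=A\Lambda$. After multiplication by $t^\theta$, it is

$$\lesssim\delta+A\,E[w;K>\delta\Lambda]+A^{1-\gamma}.$$

It is therefore $o(t^{-\theta})$, and (6) gives $t^\theta\chi_t\to\gamma\kappa v_f^{\gamma-1}$ locally uniformly.

Put $\beta=(1-\theta)(\gamma-1)$. The condition $m<1$ is equivalent to $\beta>\theta$. For $A$ beyond the support of $f$, (4), (6) and (8) give

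$$E\sum_{S_j>At}\chi_t(S_j/t)\lesssim\int_A^\infty s^{\theta-1-\beta}ds\lesssim A^{\theta-\beta}. \tag{11}$$

Distant ancestors are thus uniformly negligible.

The process $t^{-\theta}\#\{j:S_j\le ts\}$ converges in law, locally uniformly, to the inverse of $Y$ [*Meerschaert and Scheffler*, 2004]. Hence $Ee^{-Z_t[f]}$ tends to the mean of the right side of (2). By (8), this mean tends to 1 when $f$ is scaled down to zero. The continuity theorem for Laplace transforms gives convergence to a finite process $Z$.

Now place the ancestors at the prescribed times $tY_{j/t^\theta}$, $j\le At^\theta$, and let $t$ and then $A$ tend to infinity. The same argument shows that the right side of (2) is a Laplace transform for almost every path $Y$. This constructs $Z$ jointly with $Y$.

Self-similarity follows from (9) and the scaling of $Y$. For joint convergence of strain and number, replace $wf$ throughout by $w_1f_1+w_2f_2$. The limit depends only on $f_1+f_2$.

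*Step 3: tail bounds.* Take $f=\lambda1_{(0,1]}$ with $\lambda\le1$. By (7), the last term in (10) is $\lesssim t^{-\theta}\lambda^{1-1/\gamma}$, and it vanishes for $s>1$. Using (4), (6) and (8) for the other term, we find $1-Ee^{-\lambda Z_t(1)}\lesssim\lambda^{1-1/\gamma}$. Therefore, for every $t$ and every cutoff,

$$P(Z_t(1)\ge x)\lesssim x^{-(1-1/\gamma)}\qquad(x\ge1). \tag{12}$$

For a lower bound, let $t'\le t$ with $t'/T_c$ large, and let $N=\lceil(tt')^{\theta/2}\rceil$. By (5), ancestors $N+1,\dots,2N$ all have $S_j\in[t',t]$, except with probability $\lesssim(t'/t)^{\theta/2}$.

For each of them, count only the descendants born within a time $t'$. Apply Step 1 at scale $t'$, and recall that $\omega(1)>0$. Each such ancestor multiplies $E\exp\{-(t/t')^mZ_t(1)\}$ by at most $1-c_1t'^{-\theta}$, for a constant $c_1>0$. Consequently

$$P\big(Z_t(1)\le(t'/t)^m\big)\lesssim(t'/t)^{\theta/2}. \tag{13}$$

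This proves that $Z(1)>0$. Finally, take $t=2^j$, with $x=t^\eta$ in (12) and $t'=t^{1-\eta}$ in (13). Both bounds are summable in $j$ for each $\eta\in(0,1)$. The Borel-Cantelli lemma and the monotonicity of $\varepsilon^*$ give (a). ∎

## Spatial extent of the precursory region

We next locate the events that make up this power law. In this section we assume $b\le2\sigma$, which for $\sigma=1/2$ includes $b=1$. It follows that $a<1$.

**Theorem 2.** *Let $t\ge T_c$, and consider the catalog events of the last $t$ time units.*

*(a) For each $\eta>0$ there is an $A$, independent of $t$ and the cutoff, with the following property. With probability at least $1-\eta$, events farther than $A\Lambda^\rho$ from the epicenter contribute at most $\eta$ to $Z_t(1)$. This holds for both strain and number.*

*(b) The mean number of events within a distance $R\le L_c$ is*

$$\lesssim\begin{cases}(R/L_c)^{b/\sigma}, & b<2\sigma,\\ (R/L_c)^2\,[1+\log(t/T_c)+\log(L_c/R)], & b=2\sigma.\end{cases}$$

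*(c) Let $M_c=M-2$ and $t=\tau T_c$, with $\tau\ge1$ fixed. For each $\eta>0$ there is an $A$, independent of $M$, such that all events lie at distances between $L_c/A$ and $AL_c$ with probability at least $1-\eta$.*

The cutoff in (c) is the default used by *Bowman et al.* [1998]. Their fit changes only when the circle passes an event. So when the window contains enough events for a fit, the smallest optimal radius satisfies

$$\log R=\sigma M+O(1) \tag{14}$$

in probability. The same holds for any other fitting criterion. For $\sigma=1/2$ this is their scaling law.

*Proof.* We use the following counting rule. The mean number of $l$th-generation descendants of ancestor $j$ in a space-time set is $\hat K_j$ times the probability that a path of $l$ steps ends there. The first displacement is $\hat K_j^\rho W$, and the others are independent copies of $\hat K^\rho W$. The delays are independent of the displacements. The final event has an ordinary, independent magnitude. The rule follows by induction, because each intermediate event is counted in proportion to its productivity.

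(a) By (11), we may discard ancestors with $S_j>Bt$, together with their descendants, for a large fixed $B$. By (4), the remaining ancestors number $O(t^\theta)$ in probability.

The tails of $\hat K$ and $\hat K^\rho|W|$ have exponents $\gamma-1$ and $a$, both below 1, and $\Lambda^{\rho a}=\Lambda^{\gamma-1}=t^\theta$. By (5), there is a $B'$ such that, with probability close to one, these ancestors have total productivity at most $B'\Lambda$ and lie within $B'\Lambda^\rho$ of the origin.

Condition on such ancestors. Consider descendants of ancestor $j$ that are born within a time $Bt$ and lie more than $A\Lambda^\rho$ from it. By (5) and the moment condition on $W$, their mean total weight $\sum w$ is

$$\lesssim\hat K_j\sum_{l\ge1}P(S_l\le Bt)\,A^{-a}(1+l\,t^{-\theta})\lesssim\hat K_j\,t^\theta A^{-a},$$

where the constants now depend on $B$ and $B'$. The sum over $j$ is $\lesssim t^mA^{-a}$. Markov's inequality proves (a).

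(b) Consider generation $l$ below ancestor $j$, and condition on $\hat K_j=k$. The position of the final event involves $j+l-2$ other independent size-biased productivities. Given all productivities, its density is at most a constant times the largest of them raised to the power $-2\rho$. For the largest of $i$ copies of $\hat K$, this power has mean $\lesssim i^{-2/a}$. The probability of landing in the disk is therefore

$$\lesssim\min\{1,\;R^2k^{-2\rho},\;R^2(j+l)^{-2/a}\}. \tag{15}$$

Since $a<1$, the sum of (15) over $j$ and $l$ is $\lesssim R^2\max(R,k^\rho)^{2a-2}$.

Multiply by $k$, by the density of $\hat K$, and by the probability $(k_0/k_c)^\gamma$ of exceeding the cutoff. The mean number of descendants in the disk is then

$$\lesssim k_c^{-\gamma}R^2\int_0^\infty k^{1-\gamma}\max(R,k^\rho)^{2a-2}dk. \tag{16}$$

For $k>R^{1/\rho}$ the integrand is $k^{\gamma-1-2\rho}$. If $b<2\sigma$, then $\gamma<2\rho$, and (16) is $\lesssim(R/L_c)^{\gamma/\rho}$, where $\gamma/\rho=b/\sigma$.

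If $b=2\sigma$, we use (16) only for $k\le\Lambda$, which produces the stated logarithm. For $k>\Lambda$ we use the bound $R^2k^{-2\rho}$ together with the time constraint. With $S'$ an independent copy of $S$, (4) and $\theta<1/2$ give

$$\sum_{j,l}P(0<S_j-S'_l\le t)\lesssim\int_0^\infty y^{\theta-1}\big[(y+t)^\theta-y^\theta\big]dy\lesssim t^{2\theta}.$$

Since $\int_\Lambda^\infty k^{1-2\gamma}dk\lesssim t^{-2\theta}$, this range adds $\lesssim(R/L_c)^2$.

The ancestors themselves obey (15) with $j$ in place of $j+l$. Their mean number in the disk and above the cutoff is $\lesssim R^2\int_{k_c}^\infty k^{-1-2\rho}dk\lesssim(R/L_c)^2$. This proves (b).

(c) Here $\Lambda^\rho$ is a fixed multiple of $L_c$. Each catalog event adds the fixed amount $k_0^{-\gamma}\tau^{-m}$ to the normalized number. Taking $\eta$ below this amount in (a) excludes all distant events, and (b) excludes all close ones. ∎

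## Statistical test against a clustered null hypothesis

The test of *Bowman et al.* [1998] can be written as follows. Choose a radius $R$ and a duration $t$. For each catalog event in this window, let $y_i$ be the strain released in the window after that event, main shock included. The curvature parameter is

$$C=\frac{\min_{B\ge0,\;0<\mu<0.8}\operatorname{rms}(y_i-Bs_i^{\mu})}{\min_{B_0,B_1}\operatorname{rms}(y_i-B_0-B_1s_i)} .$$

They took $C\le0.7$ as evidence of acceleration. We allow any threshold $C_0>0$ and any minimum count $N$. A window *passes* if it holds at least $N$ events and $C\le C_0$.

Under a Poisson null hypothesis, a given window with very many events fails, because the law of large numbers makes its strain linear. One might therefore hope to repair the test by raising $N$ and lowering $C_0$. Under triggering this does not work.

**Theorem 3.** *Fix $C_0$ and $N$. Let $T/T_c\to\infty$, and suppose the strain of the main shock is $o(\bar\varepsilon T^m)$. The latter is automatic when $M_c=M-2$.*

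*(a) With the duration fixed at $T$, the probability that some radius passes stays bounded away from zero.*

*(b) The probability that some radius and some duration $t\le T$ pass tends to one.*

*(c) Suppose $b\le2\sigma$ and $M_c=M-2$. Let $R^*$ be the smallest radius that passes for some $t\le T$. For each $\eta>0$ there is an $A$, independent of $M$, such that for all $T\ge AT_c$,*

$$P\big(L_c/(A\ell)\le R^*\le AL_c\big)\ge1-\eta .$$

*Here $\ell=1$ if $b<2\sigma$, and $\ell=\sqrt{\log(T/T_c)}$ if $b=2\sigma$.*

Part (c) extends (14) to searches over arbitrarily long catalogs, up to the factor $\ell$.

*Proof. Step 1: a shape that passes.* Let $\mathcal U$ be the set of nondecreasing functions $z$ with $z(1)>0$ and

$$\big|z(j/J)/z(1)-\sqrt{j/J}\big|<1/J,\qquad j=1,\dots,J .$$

This is an open condition on finitely many values, and it is unchanged when $z$ is multiplied by a positive constant.

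Suppose that cumulative strain and cumulative number, as functions of $s/t$, both lie in $\mathcal U$. Suppose also that the main shock carries less than $1/J$ of the total strain. In units of that total, the power law with $\mu=1/2$ has error $O(J^{-1/2})$. As $J\to\infty$, the linear error tends to that of regressing a uniform variable on its square, which is $1/\sqrt{192}$. We may therefore fix $J$ so that these conditions imply $C\le C_0$.

*Step 2: $P(Z\in\mathcal U)>0$.* Let $f$ equal $f_j\ge0$ on $((j-1)/J,j/J]$ and vanish beyond 1. Put $V_\lambda=\lambda^{-1/\gamma}v_{\lambda f}$. We first show that

$$\kappa V_\lambda^\gamma\to f\quad\text{in }L^1(0,1)\quad\text{as }\lambda\to\infty. \tag{17}$$

We have $\kappa\,\omega(\infty)^\gamma\ge1$, since otherwise (3) would force $\omega$ to be unbounded. On the $j$th interval, (9) and the translation invariance of (3) give

$$V_\lambda(s)\ge f_j^{1/\gamma}\,\omega\big((\lambda f_j)^{1/m}(s-(j-1)/J)\big).$$

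Hence $\liminf\kappa V_\lambda^\gamma\ge f$, and $\int_0^1(f-\kappa V_\lambda^\gamma)^+\to0$ by dominated convergence. Applying $I^{1-\theta}$ to (3) and using $v_{\lambda f}\ge0$ gives $\int_0^1\kappa V_\lambda^\gamma\le\int_0^1f$. These two facts prove (17).

Now fix $\xi>0$. Let $\mathcal E_i$ be the event that

$$Y_{\xi j/i}\in\Big(\frac ji,\frac{j+1}i\Big)\quad(j=1,\dots,i),\qquad \int_{\xi+1/i}^\infty Y_r^{-\beta}dr<\frac1i .$$

It has positive probability. The increments of $Y$ have positive densities on $(0,\infty)$. Since $\beta>\theta$, a large increment on $[\xi,\xi+1/i]$ makes the last condition likely.

On $\mathcal E_i$ we have $|Y_r-r/\xi|\le2/i$ for $r\le\xi$. By (2) and (8), the law of the $J$ increments of $Z$, given $\mathcal E_i$, converges as $i\to\infty$ to a law $\nu_\xi$ with Laplace transform

$$\exp\Big(-\gamma\kappa\,\xi\int_0^1v_f^{\gamma-1}ds\Big).$$

Take $\xi=\lambda^{-(1-1/\gamma)}$ and multiply the increments by $\lambda$. By (17), their transform tends, as $\lambda\to\infty$, to

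$$\exp\Big(-\gamma\kappa^{1/\gamma}J^{-1}\sum_jf_j^{1-1/\gamma}\Big).$$

This is the transform of independent positive stable variables, which give $\mathcal U$ positive probability. Since $\mathcal U$ is open and scale invariant, $\nu_\xi(\mathcal U)>0$ for some $\xi$. For the same reason $P(Z\in\mathcal U\mid\mathcal E_i)>0$ for some $i$.

*Step 3: the shape occurs at some scale.* Let $Z^\tau(s)=\tau^{-m}Z(\tau s)$. We show that $Z$ and $Z^\tau$ become independent as $\tau\to0$. For step functions $f$ and $f'$, put

$$h(s)=v_f(s)^{\gamma-1},\qquad h_\tau(s)=\tau^{-\theta}v_{f'}(s/\tau)^{\gamma-1}.$$

By (9), the integrand in (2) for the joint transform lies between $\max(h,h_\tau)$ and $h+h_\tau$. The mean occupation density of $Y$ is $s^{\theta-1}/\Gamma(\theta)$. Splitting at $s=\sqrt\tau$ gives

$$E\int_0^\infty\min(h,h_\tau)(Y_r)\,dr\lesssim\tau^{\theta/2}+\tau^{(\beta-\theta)/2}\to0 .$$

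We may therefore replace the integrand by $h+h_\tau$.

Let $r_0=\tau^{\theta/2}$. By scaling, the part of $\int h_\tau(Y_r)dr$ beyond $r_0$ tends to zero in probability. Also, $\int h(Y_r)dr$ differs from $\int h(Y_{r_0+r}-Y_{r_0})dr$ by an amount that tends to zero, by continuity of $h$ and (8). The two retained integrals are independent, so the joint transform factorizes in the limit.

The variables $e^{-\int f\,dZ}$ span a dense subspace of the square-integrable functions of $Z$. The measure-preserving map $Z\mapsto Z^{1/2}$ is thus mixing, and hence ergodic. By Step 2, with probability one $Z^{2^{-j}}\in\mathcal U$ for some $j\ge0$.

*Step 4: conclusion.* Given $\eta>0$, choose $j_0$ so that this happens for some $j\le j_0$ with probability above $1-\eta$. This is again an open condition on finitely many values of $Z$.

By Theorem 1(b), for large $T/T_c$ the strain and number both lie in $\mathcal U$ for one of the durations $2^{-j}T$, $j\le j_0$, with probability above $1-2\eta$. These windows hold of order $(T/T_c)^m\to\infty$ events, and the main shock's share of the strain tends to zero. A large enough circle contains all their events, which are finite in number by (12). Step 1 now gives (b). Using only $j=0$ gives (a).

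For (c), openness provides a margin $\delta>0$ such that, with probability above $1-3\eta$, the condition survives the removal of normalized weight $\delta$. Convergence holds along every sequence of cutoffs, so one may use a longest duration $\tau T_c$ with $\tau$ independent of $M$. Theorem 2(a) then supplies a passing radius of at most $AL_c$. The lower bound follows from Theorem 2(b) with $R=L_c/(A\ell)$, since the mean number of events in that disk tends to zero as $A\to\infty$. ∎

The conclusion carries over to ordinary stationary catalogs.

**Corollary.** *Fix $C_0$, $N$, $\eta>0$ and $M$, with $M_c=M-2$. There is a bounded range of radii and durations over which the search succeeds with probability above $1-\eta$ in every stationary ETAS model satisfying (1) whose branching ratio is close enough to 1 and whose mean rate is low enough.*

*Proof.* Choose a bounded range that succeeds with probability above $1-\eta/2$ for the critical family. The family for $n<1$ is obtained by cutting each parent-child link independently with probability $1-n$ and keeping what remains connected to the main shock. The range contains finitely many events, joined to the main shock by finitely many links. None of these links is cut, with probability tending to one as $n\to1$. The independent copy of the catalog enters the range with probability at most its mean rate times the space-time volume. ∎

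In such a model, eight independent main shocks all pass with probability above $1-8\eta$, although their magnitudes are unpredictable. No bound like 0.004 can therefore hold for this search across the ETAS family.

The effect does not require earlier shocks larger than the main shock. Fix the cutoff and let the main shock's productivity $K_M$ grow. Choose $T$ so that $K_M^{3/(4b)}\ll\Lambda\ll K_M$. The hypothesis of Theorem 3 then holds. Applying (12) with cutoff $K_M$ shows that, with probability tending to one, every earlier event in the window is smaller than the main shock.

## Discussion

The two observations offered for the critical earthquake concept both follow from triggering near $n=1$. The model is critical as a branching process, but it contains no preparation for a large event. Its past has the same law before earthquakes of every size, a point stressed by *Helmstetter et al.* [2003]. Our results do not show that the crust lacks a preparatory state. Evidence for one would have to be a difference between large and small earthquakes examined with the same cutoff and the same search.

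The exponent $m=\theta b/(b-\alpha)$ agrees with the stacked exponents at $\alpha=b/2$ and exceeds them for larger $\alpha$. There is no contradiction, because the mean of $\varepsilon^*(t)$ is infinite here, as is the mean of $\hat K$. For the value $\alpha=0.8b$ found by *Helmstetter* [2003], we obtain $m=5\theta$, four times $\theta b/\alpha$. The commonly reported $m\approx0.3$ would then correspond to an Omori exponent of 1.06. This is only an illustration, since the approach to the limit is governed by $t^\theta$ and is slow for small $\theta$.

Theorems 2 and 3 also identify the slope produced by the cutoff effect that *Hardebeck et al.* [2008] found numerically. For uniformly scattered epicenters, a circle holding a fixed number of events above $M-2$ has slope $b/2$. In the cascade the slope is $\sigma$, whatever the values of $b\le2\sigma$, $\alpha$ and $\theta$ allowed by (1). The corresponding growth of event number as $R^{b/\sigma}$ agrees with the dimension $2b$ proposed by *Aki* [1981]. Neither slope requires a fault network whose size limits the main shock.

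Several restrictions remain. We assume unbounded magnitudes and a background weak enough for the family of the main shock to dominate. The spatial results require $b\le2\sigma$. The limit of one in Theorem 3(b) is proved for a search over both radius and start time, as in *Hardebeck et al.* [2008]. With the start time fixed, we prove only that the false-alarm probability does not vanish. We have not determined that probability for the finite California catalog.
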